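\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=false,linktocpage=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lmt}{\longmapsto}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
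\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that orbifold Hitchin components are balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E40, 57M50; Secondary 30F30, 58E20.}
\keywords{Hitchin component, Orbifold, Harmonic map, Holomorphic differential}

\begin{document}

\begin{abstract}
Alessandrini, Lee and Schaffhauser proved that the Hitchin component of a compact $2$-orbifold of negative Euler characteristic is an open ball, and found its dimension. We give a short proof of their theorem, for all split simple Lie algebras and all such orbifolds, including non-orientable ones and ones with boundary. It starts from the same two theorems on closed orientable surfaces as theirs, but it needs no equivariant non-Abelian Hodge theory.
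\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hitchin components}

Let $\fg$ be the split real form of a complex simple Lie algebra, and let $G$ be the group of real points of the adjoint group $\Int(\fg\otimes\C)$. The basic example is $G=\PGL(n,\R)$. Composing the holonomy of a closed orientable hyperbolic surface $X$ with the principal representation $\kappa:\PGL(2,\R)\lra G$ produces a point of $\Rep(\pi_1X,G):=\Hom(\pi_1X,G)/G$. Hitchin \cite{Hitchin} showed that the connected component $\Hit(\pi_1X,G)$ of this point is a ball of dimension $-\chi(X)\dim G$.

The construction also makes sense for a $2$-orbifold. The resulting spaces were described by Thurston \cite{Thurston} for $\PGL(2,\R)$ and by Choi and Goldman \cite{CG} for $\PGL(3,\R)$. Alessandrini, Lee and Schaffhauser \cite{ALS} settled the general case. To do so they set up a non-Abelian Hodge correspondence for bundles carrying an action of a finite group of holomorphic and anti-holomorphic maps. The purpose of this note is to prove their theorem without that correspondence.

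\subsection{Results}

For integers $d,m\geq 2$, put $O(d,m):=\lfloor d-\frac dm\rfloor=d-\lceil\frac dm\rceil$. Let $d_1,\dots,d_r$ be the exponents of $\fg$. The following statement is \cite[Theorem 1.2]{ALS}.

\begin{theorem}[Section \ref{sec:dimension}]\label{thm:main}
Suppose that $Y$ is a compact connected $2$-orbifold with $\chi(Y)<0$ and underlying surface $|Y|$. Let $m_1,\dots,m_k$ be the orders of its cone points, $n_1,\dots,n_\ell$ the orders of its corner reflectors, and $b$ the number of full $1$-orbifolds in its boundary. Then $\Hit(\pi_1Y,G)$ is homeomorphic to an open ball of dimension
$$-\chi(|Y|)\dim G+\sum_{\alpha=1}^r\left(2\sum_{i=1}^kO(d_\alpha+1,m_i)+\sum_{j=1}^\ell O(d_\alpha+1,n_j)+2b\left\lfloor\frac{d_\alpha+1}{2}\right\rfloor\right).$$
\end{theorem}

When $Y$ is closed, write $Y=\Ga\backslash\HH$ and choose a closed orientable surface $X=N\backslash\HH$ with $N$ normal in $\Ga$. Hitchin's theorem gives a homeomorphism $h$ from $\Hit(N,G)$ to a vector space $\cB$ of holomorphic differentials, on which $\Ga$ acts $\R$-linearly. The main step is the following result, also due to \cite{ALS}.

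\begin{theorem}[Theorem \ref{thm:param}]
The map $[\si]\lmt h(\si|_N)$ is a homeomorphism from $\Hit(\Ga,G)$ to the subspace $\cB^\Ga$ of $\Ga$-invariant vectors.
\end{theorem}

The difficulty is to attach a representation of $\Ga$, and not only of $N$, to a point of $\cB^\Ga$. In \cite{ALS} this is done by lifting the symmetry to a Higgs bundle, then to a solution of Hitchin's equations, then to a flat bundle, and taking orbifold holonomy. We argue instead as follows. The map $h$ is defined by pulling back tensors under a harmonic map, so it commutes with $\Ga$. A point of $\cB^\Ga$ therefore comes from a representation $\rho$ of $N$ that is conjugate to $\rho(\ga\,\cdot\,\ga^{-1})$ for every $\ga\in\Ga$. The conjugating element is unique, and we take it as the image of $\ga$. This replaces Sections 3 and 4 of \cite{ALS} by Lemma \ref{lem:bounded}, Proposition \ref{prop:extension} and Lemma \ref{lem:natural} below. Orbifolds with boundary are reduced to closed ones by an explicit formula for the images of the boundary reflections.

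\subsection{Relation to earlier work}

We quote two substantial results, Hitchin's theorem and a theorem of Fock and Goncharov. They are stated in Section \ref{sec:surfaces}. Both concern only closed orientable surfaces, and both are also quoted in \cite{ALS}. Thus Higgs bundles are still present inside Hitchin's theorem, but nowhere else.

The plan of comparing $\Hit(\Ga,G)$ with a fixed locus in $\Hit(N,G)$ is that of \cite{ALS}, where the uniqueness of extensions from $N$ to $\Ga$ is already deduced from the triviality of centralizers. Obtaining their existence in the same way is a standard device. It appears for configurations of flags in \cite[Section 1]{FG}, and for simple bundles in the work of Garc\'ia-Prada and Wilkin \cite{GPW}, who describe fixed loci in general character varieties by a twisted equivariant Hodge correspondence. The description of $h$ by harmonic maps, and its compatibility with mapping classes, can be found in Labourie \cite{Labourie08}. Our boundary formula is the general form of the doubling construction of Labourie and McShane \cite{LM}, and we verify it by a deformation argument adapted from \cite[Section 2.6]{ALS}. The dimension count is the classical one for automorphic forms \cite[Chapter 2]{Shimura}, as in \cite[Section 5]{ALS}. Porti \cite{Porti} has computed the dimension by group cohomology, a method that does not give the topology. Our contribution is to observe that these elementary arguments suffice for the whole of Theorem \ref{thm:main}.

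\section{Hitchin representations}

For a finitely generated group $\Lambda$, we give $\Hom(\Lambda,G)$ the topology of pointwise convergence and $\Rep(\Lambda,G)$ the quotient topology. The quotient map is open. Hence, for a $G$-invariant subset $A\subset\Hom(\Lambda,G)$, the quotient topology on $A/G$ agrees with the topology induced from $\Rep(\Lambda,G)$.

\subsection{Principal representation}

We view $G$ as a closed subgroup of $\GL(\fg)$. Fix a split Cartan subalgebra $\fa=\fg_0$, with root spaces $\fg_\beta$, an open Weyl chamber $\fa^+$, and a maximal compact subgroup $K$ such that $G=K\exp(\overline{\fa^+})K$. We normalize the principal representation $\kappa:\PGL(2,\R)\lra G$ so that, for $t\in\R^*$, the element $\kappa(\diag(t,1))$ acts trivially on $\fa$ and by $t^{\mathrm{height}(\beta)}$ on $\fg_\beta$. In particular, it lies in $\exp(\fa^+)$ when $t>1$. By \cite{Kostant},
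\begin{equation}\label{eq:exponents}
\sum_{\alpha=1}^r(2d_\alpha+1)=\dim G.
\end{equation}

\subsection{Closed hyperbolic 2-orbifolds}\label{sec:closed}

A closed connected $2$-orbifold $Y$ with $\chi(Y)<0$ is hyperbolic \cite{Thurston}. So $Y=\Ga\backslash\HH$ for a discrete cocompact subgroup $\Ga\simeq\pi_1Y$ of $\PGL(2,\R)=\mathrm{Isom}(\HH)$.

\begin{definition}[{\cite[Section 2.3]{ALS}}]
The \emph{Hitchin component} $\Hit(\Ga,G)$ is the connected component of $[\kappa|_\Ga]$ in $\Rep(\Ga,G)$. Representations whose classes belong to it are called \emph{Hitchin}.
\end{definition}

By Selberg's lemma, $\Ga$ has a torsion-free normal subgroup $N$ of finite index contained in $\PSL(2,\R)$. We fix one, so that $X:=N\backslash\HH$ is a closed Riemann surface of genus at least $2$. Restriction $\Rep(\Ga,G)\lra\Rep(N,G)$ is continuous and sends $[\kappa|_\Ga]$ to $[\kappa|_N]$, so it maps $\Hit(\Ga,G)$ into $\Hit(N,G)$.

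\subsection{Two theorems on surface groups}\label{sec:surfaces}

Let $P_1,\dots,P_r$ be homogeneous generators of the algebra of $G$-invariant real polynomials on $\fg$, with $\deg P_\alpha=d_\alpha+1$. The tangent space of $G/K$ at the base point is the Killing-orthogonal of $\mathrm{Lie}(K)$ in $\fg$. By restriction to it, $P_\alpha$ defines a $G$-invariant real symmetric tensor on $G/K$, which we also call $P_\alpha$. Let $Q_d$ be the space of $N$-invariant holomorphic $d$-differentials $\varphi(z)\,dz^d$ on $\HH$, and let $\cB:=\bigoplus_{\alpha}Q_{d_\alpha+1}$.

\begin{theorem}[Hitchin {\cite[Section 5 and Theorem 7.5]{Hitchin}}, with Corlette \cite{Corlette}]\label{thm:Hitchin}
\leavevmode
\begin{enumerate}
\item A Hitchin representation $\rho:N\lra G$ has trivial centralizer in $G$ and preserves no proper parabolic subalgebra of $\fg$.
\item It admits a unique $\rho$-equivariant harmonic map $f_\rho:\HH\lra G/K$, and the formula
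$$h(\rho):=\big((f_\rho^*P_\alpha)^{(d_\alpha+1,\,0)}\big)_{1\leq\alpha\leq r}$$
defines a homeomorphism $h:\Hit(N,G)\lra\cB$.
\end{enumerate}
\end{theorem}

\begin{remark}[Conventions]
The Higgs field of $\rho$ is a constant multiple of $\partial f_\rho$, so $h$ is the Hitchin fibration restricted to the image of the Hitchin section. Changing the generators $P_\alpha$ composes $h$ with a polynomial automorphism of $\cB$. Part (1) expresses that the Higgs bundles of the section are stable and simple.

Hitchin works with completely reducible representations into the identity component $G_0$. This makes no difference. The set $C$ of representations underlying his component consists of irreducible ones, so it is open in $\Hom(N,G)$. It is also closed: if $\rho\in\overline C$, then the semisimplification of $\rho$ lies in $\overline C$, hence in $C$, so it is irreducible and equals $\rho$ (an argument of Paulin, see \cite{Labourie08}). Thus $C/G_0\lra\Hit(N,G)$ is continuous, open and surjective. It is injective because $h$ is $G$-invariant and is injective on $C/G_0$.
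\end{remark}

Let $G_{\mathrm{lox}}$ be the set of elements of $G$ conjugate into $\exp(\fa^+)$. The next result is needed only for orbifolds with boundary. For $\PGL(n,\R)$ it goes back to Labourie \cite{Labourie06}.

\begin{theorem}[Fock and Goncharov {\cite[Theorems 1.13 and 1.15]{FG}}]\label{thm:FG}
A Hitchin representation of $N$ maps $N\setminus\{1\}$ into $G_{\mathrm{lox}}$.
\end{theorem}

\subsection{Extension from a subgroup of finite index}

We need a standard compactness property of irreducible representations (compare \cite{JM}), and include its proof.

\begin{lemma}\label{lem:bounded}
Suppose that $\rho_n\to\rho$ in $\Hom(N,G)$, where $\rho$ preserves no proper parabolic subalgebra of $\fg$. If $g_n\in G$ and $g_n\rho_ng_n^{-1}$ converges, then the sequence $(g_n)$ is relatively compact in $G$.
\end{lemma}

\begin{proof}
Write $g_n=k_n\exp(a_n)k_n'$ with $k_n,k_n'\in K$ and $a_n\in\overline{\fa^+}$, and suppose that $(a_n)$ is unbounded. Pass to a subsequence along which $k_n$ and $k_n'$ converge, some simple roots tend to $+\infty$ on $a_n$, and the other simple roots stay bounded. After conjugating $\rho_n$ by $k_n'$, we may assume that $g_n=\exp(a_n)$.

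Let $\fq$ be the sum of the $\fg_\mu$, with $\mu$ a root or $0$, for which $\mu(a_n)$ is bounded above. This is a proper parabolic subalgebra. Take $\fg_\mu\subset\fq$, $\fg_\lambda\not\subset\fq$ and $x\in N$. Conjugation by $g_n$ multiplies the block $\fg_\mu\to\fg_\lambda$ of $\rho_n(x)$ by $e^{\lambda(a_n)-\mu(a_n)}$. This factor tends to infinity while the product converges, so the same block of $\rho(x)$ is zero. Hence $\rho$ preserves $\fq$, a contradiction.
\end{proof}

For $\rho\in\Hom(N,G)$ and $\ga\in\Ga$, put $\rho^\ga(x):=\rho(\ga x\ga^{-1})$. Consider the $G$-invariant sets
\begin{align*}
E&:=\{\si\in\Hom(\Ga,G)\mid\si|_N\text{ is Hitchin}\},\\
F&:=\{\rho\in\Hom(N,G)\mid\rho\text{ is Hitchin and }[\rho^\ga]=[\rho]\text{ for all }\ga\in\Ga\}.
\end{align*}

\begin{proposition}\label{prop:extension}
Restriction to $N$ is a $G$-equivariant homeomorphism $E\lra F$.
\end{proposition}

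\begin{proof}
If $\si\in E$ and $\rho=\si|_N$, then for all $\ga\in\Ga$,
\begin{equation}\label{eq:extension}
\rho^\ga=\si(\ga)\,\rho\,\si(\ga)^{-1}.
\end{equation}
So restriction maps $E$ to $F$. It is continuous and equivariant.

Conversely, let $\rho\in F$. As $\rho$ has trivial centralizer, \eqref{eq:extension} has exactly one solution $\si(\ga)\in G$ for each $\ga$. The product $\si(\ga)\si(\ga')$ solves the equation for $\ga\ga'$, and $\rho(\ga)$ solves it when $\ga\in N$. So $\si$ is a homomorphism extending $\rho$, and it is the only one.

Finally, let $\rho_n\to\rho$ in $F$, with extensions $\si_n$ and $\si$. Then $\si_n(\ga)\rho_n\si_n(\ga)^{-1}=\rho_n^\ga\to\rho^\ga$. By Lemma \ref{lem:bounded}, the sequence $\si_n(\ga)$ is relatively compact. Each of its accumulation points solves \eqref{eq:extension}, so $\si_n(\ga)\to\si(\ga)$.
\end{proof}

\subsection{Orbifolds with boundary}\label{sec:boundary}

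Let $Y$ be a compact connected $2$-orbifold with boundary, with $\chi(Y)<0$. Each boundary component $c$ is a circle or a full $1$-orbifold (a segment with mirror endpoints). Accordingly, $\pi_1c$ is an infinite cyclic or infinite dihedral subgroup of $\pi_1Y$. Turning the boundary into mirrors gives a closed orbifold $mY$ with $\chi(mY)=\chi(Y)$. It has the underlying surface, cone points and corner reflectors of $Y$, and a new corner reflector of order $2$ at each of the $2b$ endpoints. In this subsection, $\Ga$ and $N$ are the groups attached to $mY$ in Section \ref{sec:closed}.

A collar of $c$ in $mY$ has fundamental group $\pi_1c\times\Z/2\Z$. By van Kampen's theorem, $\Ga$ is therefore generated by its subgroup $\pi_1Y$ together with one element $\delta_c$ of order $2$ for each $c$, which commutes with $\pi_1c$. As $N$ has finite index in $\Ga$, we can pick $\ga_c\neq1$ in $\pi_1c\cap N$.

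\begin{definition}[{\cite[Section 2.6]{ALS}}]
The space $\Hit(\pi_1Y,G)$ is the image of $\Hit(\Ga,G)$ under the restriction map $\Rep(\Ga,G)\lra\Rep(\pi_1Y,G)$.
\end{definition}

Let $T$ be the centralizer of $\fa$ in $G$. It is abelian, it contains $J:=\kappa(\diag(-1,1))$, and it is the centralizer of every element of $\exp(\fa^+)$. The map $(gT,a)\lmt g\exp(a)g^{-1}$ is a bijection $G/T\times\fa^+\lra G_{\mathrm{lox}}$. Its differential is invertible, since $\exp(a)$ does not have the eigenvalue $1$ on any root space. So
$$s:G_{\mathrm{lox}}\lra G,\qquad s\big(g\exp(a)g^{-1}\big):=gJg^{-1},$$
is well defined and continuous. It satisfies $s(x)^2=1$ and $s(gxg^{-1})=g\,s(x)\,g^{-1}$.

\begin{proposition}\label{prop:boundary}
Every Hitchin representation $\si$ of $\Ga=\pi_1(mY)$ satisfies
\begin{equation}\label{eq:reflection}
\si(\delta_c)=s(\si(\ga_c))
\end{equation}
for all $c$. Consequently, restriction is a homeomorphism $\Hit(\pi_1(mY),G)\lra\Hit(\pi_1Y,G)$.
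\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:reflection} is defined by Theorem \ref{thm:FG}. Since $\si(\delta_c)$ commutes with $\si(\ga_c)$, it commutes with $s(\si(\ga_c))$. So $u(\si):=\si(\delta_c)\,s(\si(\ga_c))\in\GL(\fg)$ has square $1$. Its trace is then a continuous integer-valued function on the connected space $\Hit(\Ga,G)$, hence a constant.

We evaluate it at $\kappa|_\Ga$. In a suitable basis of $\R^2$, the hyperbolic element $\ga_c$ is $\diag(t,1)$ with $t>1$. Then $\delta_c=\diag(-1,1)$, as no other element of order $2$ in $\PGL(2,\R)$ commutes with $\ga_c$. So $u(\kappa|_\Ga)=1$. It follows that $\tr u(\si)=\dim\fg$ for every Hitchin representation $\si$. As $u(\si)^2=1$, this forces $u(\si)=1$, which is \eqref{eq:reflection}.

Since $\ga_c\in\pi_1Y$, formula \eqref{eq:reflection} shows that the values of $\si$ on generators of $\Ga$ are continuous functions of $\si|_{\pi_1Y}$. So restriction is a $G$-equivariant homeomorphism from the set of Hitchin representations of $\Ga$ onto its image. Passing to quotients gives the last assertion.
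\end{proof}

\begin{remark}
The conjugacy class of $\si(\delta_c)$ does not by itself single it out among the involutions commuting with $\si(\ga_c)$. For instance, the three diagonal involutions of $\PGL(3,\R)$ are conjugate. The map $s$ makes the choice by using the order of the eigenvalues.
\end{remark}

\section{Parameterization of Hitchin components}

Let $Y=\Ga\backslash\HH$ be closed. For $\ga\in\Ga$ and $q\in Q_d$, put $q^\ga:=\ga^*q$ if $\ga$ preserves the orientation of $\HH$, and $q^\ga:=\overline{\ga^*q}$ otherwise. Since $N$ is normal, this defines an $\R$-linear right action of $\Ga$ on $Q_d$, hence on $\cB$.

\begin{lemma}\label{lem:natural}
If $\rho:N\lra G$ is Hitchin and $\ga\in\Ga$, then $\rho^\ga$ is Hitchin and $h(\rho^\ga)=h(\rho)^\ga$.
\end{lemma}

\begin{proof}
The homeomorphism $[\rho]\lmt[\rho^\ga]$ of $\Rep(N,G)$ fixes $[\kappa|_N]$, so it preserves $\Hit(N,G)$. The map $f_\rho\circ\ga$ is harmonic because $\ga$ is an isometry. It is $\rho^\ga$-equivariant because $f_\rho(\ga xz)=\rho(\ga x\ga^{-1})f_\rho(\ga z)$ for $x\in N$ and $z\in\HH$. Hence $f_{\rho^\ga}=f_\rho\circ\ga$, and
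$$f_{\rho^\ga}^*P_\alpha=\ga^*(f_\rho^*P_\alpha).$$
Now take parts of type $(d,0)$, where $d=d_\alpha+1$. If $\ga$ is holomorphic, then $\ga^*$ preserves types. If not, it exchanges the types $(d,0)$ and $(0,d)$, and these two parts of the real tensor $f_\rho^*P_\alpha$ are complex conjugate. In both cases we obtain $h(\rho^\ga)=h(\rho)^\ga$.
\end{proof}

\begin{theorem}\label{thm:param}
The map $[\si]\lmt h(\si|_N)$ is a homeomorphism $\Hit(\Ga,G)\lra\cB^\Ga=\bigoplus_\alpha Q_{d_\alpha+1}^\Ga$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:natural}, the homeomorphism $h$ is $\Ga$-equivariant, so it maps the fixed set $F/G$ onto the fixed set $\cB^\Ga$. With Proposition \ref{prop:extension}, we get homeomorphisms
$$E/G\overset{\simeq}{\lra}F/G\overset{\simeq}{\lra}\cB^\Ga.$$
In particular, $E/G$ is a connected subset of $\Rep(\Ga,G)$. By Section \ref{sec:closed} it contains the connected component $\Hit(\Ga,G)$, so the two are equal.
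\end{proof}

\section{Invariant differentials}

\subsection{Counting invariant differentials}

It remains to compute the dimension of $Q_d^\Ga$.

\begin{lemma}\label{lem:count}
If $Y=\Ga\backslash\HH$ is closed and $d\geq2$, then
$$\dim_\R Q_d^\Ga=-(2d-1)\chi(|Y|)+2\sum_{i=1}^kO(d,m_i)+\sum_{j=1}^\ell O(d,n_j).$$
\end{lemma}

\begin{proof}
Suppose first that $\Ga\subset\PSL(2,\R)$. Then $\ell=0$ and $|Y|$ is a closed Riemann surface, say of genus $g$, with cone points $x_1,\dots,x_k$. Near a point of $\HH$ with stabilizer of order $m$, the projection to $|Y|$ reads $w=z^m$ in suitable coordinates, and $dz/z=dw/(mw)$. A differential $\varphi\cdot(dz/z)^d$ is invariant under the stabilizer exactly when $\varphi$ is a function of $w$. It is then holomorphic exactly when $\varphi$ vanishes to order at least $\lceil d/m\rceil$ in $w$. Thus $Q_d^\Ga$ is the space of meromorphic $d$-differentials on $|Y|$ whose only poles are at the $x_i$, of order at most $O(d,m_i)$. These are the holomorphic sections of a line bundle of degree
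$$D=d(2g-2)+\sum_iO(d,m_i).$$
From $\lceil d/m\rceil\leq(d+m-1)/m$ we get $O(d,m)\geq(d-1)(1-\frac1m)$. Since $-\chi(Y)=2g-2+\sum_i(1-\frac1{m_i})$, it follows that $D-(2g-2)\geq-(d-1)\chi(Y)>0$. By Riemann--Roch,
$$\dim_\C Q_d^\Ga=D+1-g=(2d-1)(g-1)+\sum_iO(d,m_i),$$
and doubling gives the formula.

Otherwise, let $\Ga^+:=\Ga\cap\PSL(2,\R)$ and $Y^+:=\Ga^+\backslash\HH$. The group $\Ga/\Ga^+$ acts on $Q_d^{\Ga^+}$ by an anti-linear involution, so $\dim_\R Q_d^\Ga=\dim_\C Q_d^{\Ga^+}$. The orbifold $Y^+$ has two cone points of order $m_i$ for each $i$ and one of order $n_j$ for each $j$, and $\chi(|Y^+|)=2\chi(|Y|)$. The first case, applied to $Y^+$, gives the result.
\end{proof}

\subsection{The dimension of Hitchin components}\label{sec:dimension}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Y$ is closed, Theorem \ref{thm:param} identifies $\Hit(\pi_1Y,G)$ with the real vector space $\bigoplus_\alpha Q_{d_\alpha+1}^\Ga$. Summing Lemma \ref{lem:count} over $d=d_\alpha+1$ and using \eqref{eq:exponents} gives the stated dimension, with $b=0$.

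If $Y$ has boundary, Proposition \ref{prop:boundary} allows us to replace it by $mY$. This leaves $|Y|$ unchanged and adds $2b$ corner reflectors of order $2$. Each of them contributes $O(d_\alpha+1,2)=\lfloor\frac{d_\alpha+1}{2}\rfloor$ to the term of index $\alpha$.
\end{proof}

\end{document}
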